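\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\lb}{\mathrm{LB}}
\newcommand{\fr}{\mathrm{FR}}
\newcommand{\miss}{\mathrm{Miss}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lpres}{\mathrm{LP_{res}}}
\newcommand{\lpslack}{\mathrm{LP_{slack}}}

\title{Posted Prices for Submodular Buyers in Unknown Order:\\
Above One Half, Below the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online combinatorial auctions with independent submodular buyers. Sun, Tang, and Wang gave two efficient algorithms that earn more than half of the online optimum. One needs no knowledge of the arrival order but applies only to Bernoulli matching (STOC 2025). The other applies to submodular buyers but needs the order (SODA 2026).

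We remove both restrictions at once, using only item prices. Given demand oracles, we efficiently construct a deterministic posted-price mechanism that does not know the order and earns $0.5001$ times the welfare of the best online algorithm that does. We also prove that no deterministic order-unaware algorithm achieves $0.618$, even for Bernoulli matching. Thus the golden ratio guarantee for a single item, due to Ezra, Feldman, Gravin, and Tang (SODA 2023), does not extend to matching.
\end{abstract}

\section{Introduction}

A seller owns a set $U$ of items, and a set $V$ of buyers arrive one at a time. Buyer $t$ has a monotone submodular valuation $f_t$, drawn independently from a known distribution. When she arrives, she irrevocably receives a bundle of unsold items. The seller wants to maximize the expected welfare. With unit-demand buyers this is online stochastic matching. The matching instance is \emph{Bernoulli} if each buyer has only one possible nonzero valuation.

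Feldman, Gravin, and Lucier~\cite{FGL} showed that item prices secure half of the expected offline optimum in every arrival order. This is tight even for one item. Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW} therefore proposed to compare efficient algorithms with the \emph{online} optimum. Ezra, Feldman, Gravin, and Tang~\cite{EFGT} asked what fraction of the online optimum survives when the benchmark knows the arrival order and the algorithm does not. They called this fraction the \emph{order-competitive ratio}. For one item and deterministic algorithms, they proved that its optimal value is $1/\varphi=(\sqrt5-1)/2=0.61803\ldots$

The two works closest to ours are by Sun, Tang, and Wang. The first~\cite{STW25} obtains an order-competitive ratio of $0.5+10^{-27}$ for Bernoulli matching. The second~\cite{STW26} obtains $0.5+10^{-16}$ for submodular buyers in a known order, relative to an LP that is written for that order. Both algorithms round an LP solution at random after seeing the buyer's valuation.

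The mechanism of~\cite{FGL} is truthful, ignores the order, and handles combinatorial valuations. This leaves two questions. Must an efficient algorithm give up one of these features to beat $0.5$? And does the optimal single-item ratio extend to many items, as it does against the offline optimum?

\subsection{Our Contributions}

The answer to both questions is no.

\begin{Theorem}\label{thm:main}
For monotone submodular buyers, there is a deterministic posted-price mechanism with order-competitive ratio at least $0.5001$. The price of an item depends only on the set of buyers still to come. Given value and demand oracles, such a mechanism can be constructed in expected polynomial time, and its prices can be evaluated in polynomial time.
\end{Theorem}

The construction is Las Vegas: every mechanism it outputs has the guarantee. Buyers just pick their favorite bundles, so the mechanism is truthful. To our knowledge, item prices were not known to beat $0.5$ for submodular buyers even in a known order. Since the guarantee holds for each order, it also holds for any random order that is independent of the valuations.

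\begin{Theorem}\label{thm:negative}
No deterministic order-unaware algorithm is $0.618$ order-competitive for Bernoulli online stochastic matching. This holds regardless of running time, and even if all edges of each buyer have the same weight.
\end{Theorem}

Hence, for every class of instances between Bernoulli matching and submodular auctions, the optimal deterministic ratio lies strictly between $1/2$ and $1/\varphi$. Both margins are small, and we do not determine the optimal ratio.

\paragraph{Techniques.}
We keep the outline of~\cite{STW25}. If a baseline algorithm fails to beat $0.5$, then half of the LP value comes from rare, or \emph{free}, events. A slackness LP then tests whether this free value can be earned in a substantially different way. If so, we apply the half-double sampling of~\cite{STW26}, here with two different LP solutions as the sources of the two samples. The new ingredients are the following.

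\begin{itemize}
\item \emph{A linear decomposition.} We define the free part of an item by probability mass rather than by value. The decomposition then becomes one linear inequality (Lemma~\ref{lem:decomp}). In turn, every LP we need can be solved with demand queries.

\item \emph{A second stage by prices.} When the slackness is small, the algorithm of~\cite{STW25} maintains a fractional matching with free disposal. We only post prices, which fall as the free value passes. To analyze them, we show that the items of the online optimum keep their value on top of the free items (Lemma~\ref{lem:marginal}). This follows from submodularity and an upper bound on one LP with reserve prices.

\item \emph{Buyers who matter at two scales.} In our hard instance, one buyer is a rare opportunity for a small item and also part of a reliable demand for large items. Waiting at two scales at once is then costly.
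\end{itemize}

\subsection{Further Related Works}

For matching in a known order, the ratio $0.51$ of~\cite{PPSW} was raised to $1-1/e$ in~\cite{BDL} and to $0.678$ in~\cite{BDPSW}. The latter paper also gives a pricing mechanism for unit-demand buyers. The online benchmark has been studied for buyers with capacities~\cite{BKPS} and for divisible items~\cite{OSS}. For one item in an unknown order, Chen, Sun, and Tang~\cite{CST} showed that randomization achieves $0.732$ and cannot exceed about $0.829$. Ezra and Garbuz~\cite{EG} studied the order-competitive ratio under other feasibility constraints.

\section{Preliminaries}

Valuations are monotone and submodular, with $f_t(\emptyset)=0$. Each distribution has an explicitly listed finite support. We access each valuation $f$ in a support by value queries and by demand queries, which return a maximizer of $f(S)-c(S)$ for given prices $c\ge0$. All numbers are rational, and their bit lengths count towards the input size. We write $c(S)=\sum_{i\in S}c(i)$ and $f(A\mid B)=f(A\cup B)-f(B)$.

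The arrival order is fixed in advance. An \emph{order-unaware} algorithm knows all distributions and learns the identity of each buyer when she arrives. Let $\alg$ be its expected welfare. Let $\opt$ be the expected welfare of the best online algorithm that knows the order; we may take that algorithm to be deterministic. The order-competitive ratio is the infimum of $\alg/\opt$ over instances and orders. In the analysis, we number the buyers $1,\dots,T$ by arrival.

\subsection{Ex-ante Optimum and Online Optimum}

A \emph{plan} $x$ specifies, for each buyer $t$ and each realization of $f_t$, the distribution of a bundle $S_t$. Fix an ordering of $U$. For $i\in S_t$, let $w_t(i)\ge0$ be the marginal value of $i$ over the earlier items of $S_t$, and let $w_t(i)=0$ for $i\notin S_t$. By submodularity,
\begin{equation}\label{eq:support}
w_t(A)\le f_t(A)\quad\text{for all }A\subseteq S_t,
\qquad w_t(S_t)=f_t(S_t).
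\end{equation}
Define
\[
q_i(x)=\sum_t\Pr[i\in S_t],\qquad
\lp_i(x)=\sum_t\E\, w_t(i),\qquad
\lp(x)=\sum_i\lp_i(x)=\sum_t\E f_t(S_t).
\]
The plan is \emph{feasible} if $q_i(x)\le1$ for every $i$.

Let $c_t\ge0$ be price vectors that may depend on $f_t$. Maximizing $\sum_t\E[f_t(S_t)-c_t(S_t)]$ over feasible plans is a configuration LP whose dual is separated by demand queries. So an optimal plan of polynomial support can be found in polynomial time (see~\cite{BN}).

Let $x^*$ be a feasible plan maximizing $\lp$. The case $\lp(x^*)=0$ is trivial, so in the proof of Theorem~\ref{thm:main} we scale the values and set
\[
\lp(x^*)=1,\qquad \tau(i)=\tfrac12\lp_i(x^*),\qquad\text{so that }\tau(U)=\tfrac12 .
\]
Let $S_t^*$ be the bundle that the online optimum gives to $t$. The conditional laws of $S_t^*$ given $f_t$ form a feasible plan $y^*$. Thus $\opt=\lp(y^*)\le1$.

\subsection{Baseline Prices}

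Suppose buyer $t$ faces prices $\pi_t\ge0$ that are determined by the arrival order. Let $R_t$ be the set of items unsold when she arrives. She buys a subset of $R_t$ of maximum utility $u_t$, breaking ties arbitrarily. Let $\sigma_i$ be the time at which $i$ is sold, with $\sigma_i=\infty$ if it never is, and put $\pi_\infty=0$. As in~\cite{FGL}, welfare splits into revenue and utility:
\begin{equation}\label{eq:split}
\alg=\E\sum_i\pi_{\sigma_i}(i)+\sum_t\E u_t .
\end{equation}
Take any plan and any subsets $X_t\subseteq S_t$, with $(S_t,X_t)$ generated from $f_t$ and fresh randomness. The set $R_t$ is independent of $(f_t,S_t,X_t)$, and $i\in R_t$ exactly when $t\le\sigma_i$. So \eqref{eq:support} gives
\begin{equation}\label{eq:utility}
\sum_t\E\big[f_t(X_t\cap R_t)-\pi_t(X_t\cap R_t)\big]\ge\E\sum_i\sum_{t\le\sigma_i}g_{it},
\quad\text{where } g_{it}=\E\big[(w_t(i)-\pi_t(i))\one[i\in X_t]\big].
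\end{equation}

We now turn a plan $x$ into prices. An \emph{offer} for item $i$ is a pair $e=(t,w)$. It has value $w_e=w$ and mass $x_e=\Pr[i\in S_t,\ w_t(i)=w]$. Let $\phi_e(z)=z+x_e(w_e-z)^+$. For a set $E$ of offers $e_1,\dots,e_k$, listed by increasing value, put
\[
\Phi(E)=\phi_{e_1}\circ\dots\circ\phi_{e_k}(0).
\]
Maps of equal value commute, so ties do not matter. The number $\Phi(E)$ is the optimal stopping value when the offers appear independently, with probabilities $x_e$, in increasing order of value. Let $\lb_i(x)$ be $\Phi$ of all offers for $i$, and let $\lb(x)=\sum_i\lb_i(x)$. The \emph{baseline prices} of $x$ are
\[
\pi_t(i)=\Phi(\text{offers for $i$ by the buyers after $t$}).
\]
They depend on the set of later buyers, but not on their order.

\begin{Lemma}\label{lem:base}
The baseline prices of $x$ achieve $\alg\ge\lb(x)$ in every order. Moreover,
\[
\frac{\lp_i(x)}{1+q_i(x)}\le\lb_i(x)\le\lp_i(x).
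\]
\end{Lemma}

\begin{proof}
We first show that adding an offer $e$ to a set $E$ satisfies
\begin{equation}\label{eq:insert}
0\le\Phi(E+e)-\Phi(E)\le x_e\,(w_e-\Phi(E))^+ .
\end{equation}
Let $z$ be $\Phi$ of the offers in $E$ with value above $w_e$. Let $\psi$ be the composition of the maps of the other offers in $E$. Then $\Phi(E)=\psi(z)$ and $\Phi(E+e)=\psi(\phi_e(z))$. The function $\psi$ is convex and nondecreasing, and $\psi(w_e)=w_e$. If $z\ge w_e$, then $\phi_e(z)=z$ and nothing changes. Otherwise $\phi_e(z)=(1-x_e)z+x_ew_e$, so
\[
\psi(z)\le\psi(\phi_e(z))\le(1-x_e)\psi(z)+x_ew_e .
\]
This proves \eqref{eq:insert}.

Apply \eqref{eq:utility} with $X_t=\{i\in S_t:w_t(i)>\pi_t(i)\}$. Adding the offers of buyer $t$ one at a time, \eqref{eq:insert} gives $\pi_{t-1}(i)-\pi_t(i)\le g_{it}$. Here $\pi_0(i)=\lb_i(x)$ and $\pi_T(i)=0$. So $\pi_{\sigma_i}(i)+\sum_{t\le\sigma_i}g_{it}\ge\lb_i(x)$ for every value of $\sigma_i$, and \eqref{eq:split} yields $\alg\ge\lb(x)$.

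In the stopping problem, accept each offer $e$ with unconditional probability $x_e/(1+q_i)$, in the manner of~\cite{Alaei}. This is possible because the probability of not having stopped never falls below $1-q_i/(1+q_i)=1/(1+q_i)$. It gives the lower bound on $\lb_i$. The upper bound is the expected sum of all offers.
\end{proof}

\section{Warm Up: Falling Prices}

This section is informal and is not used in the proofs.

Take one item with two buyers. A sure buyer has value $1$. A rare buyer has a huge value with tiny probability, and expected value $1$. The LP value is about $2$, and the online optimum approaches it only if the rare buyer comes first. Price the item at a small markup plus the expected value of the rare buyers still to come. If the sure buyer comes first, she is priced out and we earn $1$. If she comes second, the price has fallen and we earn about $2$.

With many items, this rule can fail in two ways. First, the online optimum may serve the rare buyers with other items, and so sell our item while its price is still high. Second, the online optimum may have no use for our item after its price has fallen. We test for each failure with one LP. If a test detects a failure, we find a plan whose baseline prices already beat $0.5$. Otherwise we prove that the falling prices work.

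\section{Free-deterministic Decomposition}\label{sec:decomp}

Fix $\mu=1/20$, and let $x$ be a feasible plan. For each item $i$, list its offers by increasing value and mark the last $\min\{\mu,q_i(x)\}$ units of mass. At most one offer per item is partly marked.

Each buyer draws one uniform number $\xi_t\in[0,1)$. Her \emph{free set} $X_t$ consists of those $i\in S_t$ for which $\xi_t$ is below the marked fraction of the offer $(t,w_t(i))$. The pair $(S_t,X_t)$ has polynomial support if $x$ does. By construction,
\begin{equation}\label{eq:mass}
\sum_t\Pr[i\in X_t]\le\mu\qquad\text{for every }i .
\end{equation}
The \emph{free value} is $\fr_i(x)=\sum_t\E[w_t(i)\one[i\in X_t]]$, and $\fr(x)=\sum_i\fr_i(x)$. The next lemma replaces the decomposition lemma of~\cite{STW25}.

\begin{Lemma}[Decomposition Lemma]\label{lem:decomp}
Every feasible plan satisfies $\lb(x)\ge\frac{20}{39}\big(\lp(x)-\frac1{21}\fr(x)\big)$. In particular, if $\lb(x)<0.5001$, then
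\[
\fr(x)\ge0.5209-21\,(1-\lp(x)).
\]
\end{Lemma}

\begin{proof}
Let $\gamma=1/(2-\mu)=20/39$. In the stopping problem for $i$, accept each offer with unconditional probability $\gamma$ times its unmarked mass plus $\gamma/(1+\mu)$ times its marked mass.

We check that this is possible. The total unmarked mass is at most $1-\mu$, and it comes first. So we reach any offer that has unmarked mass with probability at least $1-\gamma(1-\mu)=\gamma$. We reach any fully marked offer with probability at least $\gamma-\mu\gamma/(1+\mu)=\gamma/(1+\mu)$. Therefore
\[
\lb_i(x)\ge\gamma\big(\lp_i(x)-\fr_i(x)\big)+\frac{\gamma}{1+\mu}\fr_i(x)
=\gamma\Big(\lp_i(x)-\frac{\fr_i(x)}{21}\Big).
\]
Summing over $i$ gives the first claim. It rearranges to $\fr(x)\ge21\,\lp(x)-40.95\,\lb(x)$. The second claim follows from $21-40.95\cdot0.5001>0.5209$.
\end{proof}

\section{Main Algorithm and Proof Overview}

From now on, $S_t$, $w_t$ and $X_t$ refer to the plan $x^*$. All steps below take place before any buyer arrives.

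\paragraph{Step 1:}
Compute $x^*$. If $\lb(x^*)\ge0.5001$, return its baseline prices. Otherwise Lemma~\ref{lem:decomp} gives
\begin{equation}\label{eq:free}
\fr(x^*)\ge0.5209 .
\end{equation}

\paragraph{Step 2:}
Solve the \emph{reserve LP}
\[
\lpres=\max_{z\text{ feasible}}\Big(\lp(z)-\sum_i\tau(i)\,q_i(z)\Big).
\]
Let $z$ be an optimal plan. Let $\bar x$ be the plan in which each buyer follows $z$ with probability $1/50$ and follows $x^*$ otherwise.

\begin{Lemma}\label{lem:reserve}
If $\lpres\ge0.52$, then $\lb(\bar x)\ge0.5001$.
\end{Lemma}

\begin{proof}
Let $k=1/50$. Fix $i$, and write $\tau=\tau(i)$, $q=q_i(z)$ and $h=\lp_i(z)-\tau q$. By Lemma~\ref{lem:base},
\[
\lb_i(\bar x)\ge\frac{2(1-k)\tau+k(h+\tau q)}{2-k+kq}=\tau+\frac{k(h-\tau)}{2-k(1-q)} .
\]
We have $0\le\frac1{2-k(1-q)}-\frac12\le\frac{k(1-q)}2$ and $h-\tau\ge-(1+q)\tau$. Hence
\[
\lb_i(\bar x)\ge\tau+\frac k2(h-\tau)-\frac{k^2}2\tau .
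\]
Summing over $i$ gives $\lb(\bar x)\ge\frac12+\frac k2\big(\lpres-\frac12\big)-\frac{k^2}4\ge0.5001$.
\end{proof}

If $\lpres\ge0.52$, return the baseline prices of $\bar x$. Otherwise we have
\begin{equation}\label{eq:res}
\lpres<0.52 .
\end{equation}

\paragraph{Step 3:}
Let $\lambda_t(i)=\E\big[w_t(i)\one[i\in X_t]\bigm| f_t\big]$. For a plan $y$ with bundles $S_t^y$, define
\[
\miss(y)=\sum_t\E\,\lambda_t(U\setminus S_t^y)=\fr(x^*)-\sum_t\E\,\lambda_t(S_t^y).
\]
This is the free value of $x^*$ that lies on assignments that $y$ does not make. Solve the \emph{slackness LP}
\[
\lpslack=\max_{y\text{ feasible}}\Big(\miss(y)-21\,(1-\lp(y))\Big).
\]
Up to scaling and an additive constant, its objective is $\sum_t\E[f_t(S_t^y)-\lambda_t(S_t^y)/21]$. So it is a configuration LP. We branch on its value.

\paragraph{Step 3a, Large Slackness.}
If $\lpslack\ge0.14$, return the baseline prices of the plan given by the following theorem, proved in Section~\ref{sec:large}.

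\begin{Theorem}\label{thm:large}
Assume \eqref{eq:free} and $\lpslack\ge0.14$. Then a plan $x$ with $\lb(x)\ge0.5001$ and polynomial support can be found in expected polynomial time.
\end{Theorem}

\paragraph{Step 3b, Small Slackness.}
If $\lpslack<0.14$, return the prices
\begin{equation}\label{eq:prices}
\pi_t(i)=\frac{\tau(i)}{45}+I_t(i),\qquad\text{where } I_t(i)=\sum_{s>t}\E\,\lambda_s(i).
\end{equation}
Thus $I_t(i)$ is the free value of $i$ still to come. Section~\ref{sec:small} proves the following guarantee.

\begin{Theorem}\label{thm:small}
Assume \eqref{eq:free}, \eqref{eq:res} and $\lpslack<0.14$. Then the prices \eqref{eq:prices} achieve $\alg\ge\frac12\opt+0.0006$ in every order.
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

If we stop in Step 1, 2 or 3a, Lemma~\ref{lem:base} gives $\alg\ge0.5001$. If we stop in Step 3b, Theorem~\ref{thm:small} gives $\alg\ge\frac12\opt+0.0006$. Since $\opt\le1$, in each case $\alg\ge0.5001\cdot\opt$.

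Apart from Theorem~\ref{thm:large}, the construction solves three configuration LPs and manipulates plans of polynomial support. Each price is a sum, or a composition of piecewise linear maps, over the polynomially many offers of the remaining buyers. It can therefore be computed exactly in polynomial time.\qed

\paragraph{On the size of the constant.}
The proof of Theorem~\ref{thm:large} loses $O(\mu)$ through collisions among free offers, so $\mu$ must be small. Lemma~\ref{lem:decomp} then magnifies errors by a factor of order $1/\mu$. We do not expect that tuning these parameters would bring the ratio near the upper bound.

\section{Small Slackness}\label{sec:small}

This section proves Theorem~\ref{thm:small}. Put $\kappa=1/45$ and $\nu=1/44$, so that $\nu(1-\kappa)=\kappa$.

Run the mechanism and the online optimum on the same valuations. For the analysis, also draw $(S_t,X_t)$ from $f_t$ and fresh randomness. Define
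\[
D_t=(S_t^*\setminus X_t)\cap R_t .
\]
Buyer $t$ could buy $X_t\cap R_t$, or she could buy that set together with $D_t$. Averaging the two options with weights $1-\nu$ and $\nu$ gives
\begin{equation}\label{eq:deviate}
u_t\ge f_t(X_t\cap R_t)-\pi_t(X_t\cap R_t)+\nu\big(f_t(D_t\mid X_t\cap R_t)-\pi_t(D_t)\big).
\end{equation}
The sets $S_t^*$ are disjoint. So each item $i$ lies in $S_t^*\setminus X_t$ for at most one time $t$, which we call $\rho_i$. If there is none, set $\rho_i=\infty$, and let $I_\infty=0$. Note that $i\in D_t$ exactly when $t=\rho_i\le\sigma_i$.

\subsection{Two Properties of the Online Optimum}

The first lemma says that the items of $D_t$ are worth about $\tau$ on top of the free items, when $\opt$ is close to $1$.

\begin{Lemma}\label{lem:marginal}
\[
\sum_t\E f_t(D_t\mid X_t\cap R_t)\ge\sum_t\E\,\tau(D_t)+\sum_i\tau(i)\Pr[\rho_i=\infty]
+\opt-(1+\mu)\big(\lpres+\tfrac12\big).
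\]
\end{Lemma}

\begin{proof}
Let $Z_t=(X_t\cup S_t^*)\setminus D_t$. It contains $X_t$, so submodularity and monotonicity give
\begin{equation}\label{eq:marginal}
f_t(D_t\mid X_t\cap R_t)\ge f_t(D_t\mid Z_t)\ge f_t(S_t^*)-f_t(Z_t).
\end{equation}
By \eqref{eq:mass}, $\sum_t\Pr[i\in Z_t]\le1+\mu$ for each $i$. Consider the plan that, with probability $1/(1+\mu)$, draws a bundle from the conditional law of $Z_t$ given $f_t$, and otherwise takes $\emptyset$. It is feasible for the reserve LP. Hence
\[
\sum_t\E f_t(Z_t)\le(1+\mu)\lpres+\sum_t\E\,\tau(Z_t).
\]
Next, $\tau(Z_t)=\tau(X_t)+\tau(S_t^*\setminus X_t)-\tau(D_t)$. Using \eqref{eq:mass} and $\tau(U)=\frac12$, we get
\[
\sum_t\E\,\tau(Z_t)\le\frac\mu2+\frac12-\sum_i\tau(i)\Pr[\rho_i=\infty]-\sum_t\E\,\tau(D_t).
\]
Sum \eqref{eq:marginal} over $t$, take expectations, and substitute these two bounds.
\end{proof}

The second lemma says that prices have mostly fallen by the times $\rho_i$. It is the only place where we use that the benchmark is online.

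\begin{Lemma}\label{lem:timing}
$\displaystyle\sum_i\E I_{\rho_i}(i)\le\miss(y^*)\le\lpslack+21\,(1-\opt)$.
\end{Lemma}

\begin{proof}
The event $\rho_i<t$ depends only on the valuations and the fresh randomness of the buyers before $t$. So it is independent of $\lambda_t$, which is a function of $f_t$. The event also implies $i\notin S_t^*$. Therefore
\[
\E I_{\rho_i}(i)=\sum_t\Pr[\rho_i<t]\,\E\lambda_t(i)
=\sum_t\E\big[\lambda_t(i)\one[\rho_i<t]\big]
\le\sum_t\E\big[\lambda_t(i)\one[i\notin S_t^*]\big].
\]
Summing over $i$ gives the first inequality. The second holds because $y^*$ is feasible and $\lp(y^*)=\opt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Combine \eqref{eq:split}, \eqref{eq:deviate}, \eqref{eq:utility} and Lemma~\ref{lem:marginal}, and group the terms by item. This gives
\begin{equation}\label{eq:total}
\alg\ge\sum_i\E G_i+\nu\Big(\opt-(1+\mu)\big(\lpres+\tfrac12\big)\Big),
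\end{equation}
where
\[
G_i=\pi_{\sigma_i}(i)+\sum_{t\le\sigma_i}g_{it}
+\nu\,\tau(i)\,\one[\rho_i=\infty]
+\nu\big(\tau(i)-\pi_{\rho_i}(i)\big)\,\one[\rho_i<\infty,\ \rho_i\le\sigma_i].
\]
We claim that in every outcome,
\begin{equation}\label{eq:item}
G_i\ge(1-\mu)P_i-\nu I_{\rho_i}(i),\qquad\text{where }P_i=\fr_i(x^*)+\kappa\,\tau(i).
\end{equation}

We have $g_{it}=\E\lambda_t(i)-\pi_t(i)\Pr[i\in X_t]$, and every price of $i$ is at most $P_i$. So \eqref{eq:mass} gives
\[
\sum_{t\le\sigma_i}g_{it}\ge\fr_i(x^*)-I_{\sigma_i}(i)-\mu P_i .
\]
Also, when $\rho_i<\infty$,
\[
\nu\big(\tau(i)-\pi_{\rho_i}(i)\big)=\kappa\,\tau(i)-\nu I_{\rho_i}(i).
\]
There are two cases.
\begin{itemize}
\item Item $i$ is sold. Then $\pi_{\sigma_i}(i)=\kappa\tau(i)+I_{\sigma_i}(i)$, so the first two terms of $G_i$ sum to at least $(1-\mu)P_i$. The last two sum to at least $-\nu I_{\rho_i}(i)$.
\item Item $i$ is never sold. Then the first two terms sum to at least $\fr_i(x^*)-\mu P_i$. The last two sum to at least $\kappa\tau(i)-\nu I_{\rho_i}(i)$. If $\rho_i=\infty$, this uses $\nu\ge\kappa$.
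\end{itemize}
This proves \eqref{eq:item}.

Now insert \eqref{eq:item} and Lemma~\ref{lem:timing} into \eqref{eq:total}, and apply the three assumptions of the theorem:
\begin{align*}
\alg&\ge(1-\mu)\Big(\fr(x^*)+\frac\kappa2\Big)
-\nu\Big(\lpslack+21+(1+\mu)\big(\lpres+\tfrac12\big)\Big)+22\,\nu\,\opt\\
&\ge0.95\Big(0.5209+\frac1{90}\Big)-\frac{0.14+21+1.071}{44}+\frac12\opt\\
&\ge0.5054-0.5048+\frac12\opt .
\end{align*}
This proves the theorem.\qed

\section{Large Slackness}\label{sec:large}

This section proves Theorem~\ref{thm:large}. We use a special case of a sampling lemma of Feige, Mirrokni, and Vondr\'ak~\cite{FMV}, and include its short proof.

\begin{Lemma}\label{lem:fmv}
Let $f$ be submodular with $f(\emptyset)=0$. Let $A,B\subseteq U$ be disjoint, and let $H$ be a uniformly random subset of $U$. Then
\[
\E f\big((A\cup B)\cap H\big)\ge\tfrac14\big(f(A)+f(B)+f(A\cup B)\big).
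\]
\end{Lemma}

\begin{proof}
For $A'\subseteq A$ and $B'\subseteq B$, we have $f(A'\cup B')+f((A\setminus A')\cup B')\ge f(A\cup B')+f(B')$. Add the same inequality with $B\setminus B'$ in place of $B'$. By submodularity, the two right-hand sides sum to at least $f(A\cup B)+f(A)+f(B)$. Now average over $A'$ and $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $y$ be optimal for the slackness LP. If $\lb(y)\ge0.5001$, return $y$. Otherwise Lemma~\ref{lem:decomp} gives
\begin{equation}\label{eq:other}
\miss(y)+\fr(y)\ge\lpslack+0.5209\ge0.6609 .
\end{equation}

Given $f_t$, draw $(S_t,X_t)$ from $x^*$. Independently, draw a bundle and free set $(S_t',X_t')$ from $y$. For a set $H\subseteq U$, let $x^H$ be the plan with bundles
\[
Y_t=\big((X_t\cup X_t')\cap H\big)\cup(S_t\setminus H).
\]
Compute its marginal values with the items of $H$ ordered first. Then
\[
\sum_{i\in H}\lp_i(x^H)=W(H),\qquad\text{where }W(H)=\sum_t\E f_t\big((X_t\cup X_t')\cap H\big).
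\]
We have $q_i(x^H)\le2\mu=\frac1{10}$ for $i\in H$, and $q_i(x^H)\le1$ otherwise. So $x^H$ is feasible, and Lemma~\ref{lem:base} gives
\begin{equation}\label{eq:half}
\lb(x^H)\ge\frac{10}{11}W(H)+\frac12\big(\lp(x^H)-W(H)\big)=\frac9{22}W(H)+\frac12\lp(x^H).
\end{equation}

Choose $H$ uniformly at random. The bundle $Y_t$ contains $(X_t\cap H)\cup(S_t\setminus H)$, which is a subset of $S_t$. By monotonicity, \eqref{eq:support} and \eqref{eq:free},
\[
\E_H\,\lp(x^H)\ge\tfrac12\big(\fr(x^*)+1\big)\ge\tfrac12\cdot1.5209 .
\]
To bound $W$, apply Lemma~\ref{lem:fmv} with $A=X_t\setminus X_t'$ and $B=X_t'$. We bound its three terms, summed over $t$ and in expectation.
\begin{itemize}
\item We have $f_t(A)\ge w_t(X_t\setminus S_t')$. The two samples are independent given $f_t$, so this term contributes at least $\miss(y)$.
\item The term $f_t(B)$ contributes at least $\fr(y)$.
\item We have $f_t(A\cup B)\ge w_t(X_t)$, so this term contributes at least $\fr(x^*)$.
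\end{itemize}
By \eqref{eq:free} and \eqref{eq:other}, $\E_HW(H)\ge\frac14(0.6609+0.5209)$. Substituting in \eqref{eq:half},
\[
\E_H\,\lb(x^H)\ge\frac9{88}\cdot1.1818+\frac{1.5209}4>0.501 .
\]

Since $\lb(x^H)\le\lp(x^H)\le1$, a random $H$ satisfies $\lb(x^H)\ge0.5001$ with probability at least $10^{-3}$. Each plan $x^H$ has polynomial support, so we can test this condition exactly. We sample $H$ until the test succeeds.
\end{proof}

\section{The Golden Ratio Does Not Extend to Matching}

This section proves Theorem~\ref{thm:negative}. Each item carries a version of the single-item hard instance of~\cite{EFGT}, which consists of a descending ladder of sure buyers and a rare high value. We link these instances across three scales.

\paragraph{The instance.}
Let $c=0.618$ and $d=1.612$, and let $N$ be a large multiple of $1000$. For $k\in\{1,2,3\}$, level $k$ has $n_k=N^{4-k}$ items. An item $i$ of level $k$ has \emph{size} $s(i)=1/n_k$, so each level has total size $1$. Each item $i$ \emph{owns} the following buyers.
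\begin{itemize}
\item A \emph{ladder} of sure buyers adjacent only to $i$, with weights $d\,s(i),\ (d-\frac1N)s(i),\ \dots,\ 0$.
\item If $i$ has level $3$, one \emph{rare} buyer adjacent only to $i$, with weight $Ns(i)$ and probability $1/N$.
\item If $i$ has level $k<3$, one rare buyer for each level $\ell>k$. She is adjacent to $i$ and to all items of level $\ell$. Her weight and probability are
\[
\frac4{5n_\ell}\qquad\text{and}\qquad\frac{5\,n_\ell}{4(3-k)\,n_k}.
\]
\end{itemize}
The rare buyers owned by $i$ have total expected weight $s(i)$ and total probability $O(1/N)$. Any buyer adjacent to $i$ but not owned by $i$ has weight $\frac45s(i)$, and her owner has a lower level.

\paragraph{The two orders.}
Fix a deterministic order-unaware algorithm. The buyers arrive in four phases.
\begin{enumerate}
\item For each item in turn, present its ladder from the top until the algorithm matches the item or the ladder ends. This phase involves no randomness. Let $A$ be the set of matched items and $K$ the set of kept items. Let $e_i\,s(i)$ be the weight earned on $i\in A$, so that $0\le e_i\le d$.
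\item Present the rare buyers owned by items of $A$.
\item Present the rare buyers owned by items of $K$, sorted by the level of their owner. The levels decrease in the order $\downarrow$ and increase in the order $\uparrow$.
\item Present the remaining ladder buyers. They are adjacent only to items of $A$.
\end{enumerate}
The two orders agree on Phases 1 and 2. A bar denotes the average that gives weight $\frac15$ to $\downarrow$ and weight $\frac45$ to $\uparrow$. Let $r_k$ be the fraction of level $k$ that lies in $K$, and let $r$ be the median of $r_1,r_2,r_3$.

\begin{Lemma}\label{lem:algupper}
$\overline{\alg}\le\sum_{i\in A}e_i\,s(i)+s(K)$.
\end{Lemma}

\begin{proof}
Let $B\subseteq K$ be the random set of items matched in Phase 2, and let $b=\E\,s(B)$. The law of $B$ is the same in both orders. Phase 2 earns $\frac45b$ in expectation, and Phase 4 earns nothing.

In the order $\downarrow$, Phase 3 earns at most the total expected weight of its buyers, which is $s(K)$.

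In the order $\uparrow$, an item $i\in K\setminus B$ meets all its other neighbors before its own rare buyers. If it is matched to one of them, it earns $\frac45s(i)$. If not, its conditional expected reward is at most $s(i)$, because its own buyers are independent of the past. So Phase 3 earns at most $s(K)-b$.

In the average, the coefficient of $b$ is $\frac45-\frac45=0$.
\end{proof}

\begin{Lemma}\label{lem:optlower}
$\overline{\opt}\ge\sum_{i\in A}(1+e_i)\,s(i)+d\,s(K)+\frac r8\big(\frac95-d\big)-O(N^{-1/2})$.
\end{Lemma}

\begin{proof}
The following order-aware policy works in both orders. Match each $i\in K$ to the top of its ladder. Match each $i\in A$ to its first realized own rare buyer. If there is none, match it to the best buyer left on its ladder in Phase 4, if any. The expected reward is
\[
\sum_{i\in A}(1+e_i)\,s(i)+d\,s(K)-O(1/N).
\]

In the order $\downarrow$ we can do better. Choose levels $k<\ell$ with $r_k,r_\ell\ge r$. Reserve $M=\lfloor\frac58rn_\ell\rfloor$ items of level $\ell$ in $K$. Each reserved item skips its ladder and takes its first realized own rare buyer. This earns $M/n_\ell-O(1/N)$, and it uses $O(M/N)$ reserved items in expectation.

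The buyers who are owned by level-$k$ items of $K$ and are adjacent to level $\ell$ arrive later. The policy has no other use for them. Let $Q$ be the number of them that are realized. Then
\[
\E Q=\frac{5\,r_k\,n_\ell}{4(3-k)}\ge M,\qquad\mathrm{Var}\,Q\le\E Q\le\tfrac54n_\ell,
\]
so $\E(M-Q)^+=O(\sqrt{n_\ell})$. Matching these buyers greedily to the remaining reserved items earns $\frac45M/n_\ell-O(N^{-1/2})$.

The reserved items gave up $dM/n_\ell$ on their ladders. So the net gain is $\frac58r\big(\frac95-d\big)-O(N^{-1/2})$. It enters the average with weight $\frac15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
For $i\in A$ we have $e_i-c(1+e_i)\le(1-c)d-c=-0.002216$. Also $1-cd=0.003784$ and $\frac c8\big(\frac95-d\big)>0.014$. Finally, $s(A)=3-s(K)$ and $s(K)=r_1+r_2+r_3\le1+2r$. Lemmas~\ref{lem:algupper} and~\ref{lem:optlower} give
\begin{align*}
\overline{\alg}-c\cdot\overline{\opt}
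&\le-0.002216\,\big(3-s(K)\big)+0.003784\,s(K)-0.014\,r+O(N^{-1/2})\\
&\le-0.006648+0.006\,(1+2r)-0.014\,r+O(N^{-1/2})\\
&\le-0.000648+O(N^{-1/2}).
\end{align*}
The implied constants are absolute. So for large $N$, every deterministic order-unaware algorithm has $\alg<0.618\cdot\opt$ in at least one of its two orders.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alaei} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 2014.

\bibitem{BN} L.~Blumrosen and N.~Nisan. On the computational power of demand queries. \emph{SIAM Journal on Computing}, 2009.

\bibitem{BKPS} A.~Braun, T.~Kesselheim, T.~Pollner, and A.~Saberi. Approximating optimum online for capacitated resource allocation. \emph{EC}, 2024.

\bibitem{BDL} M.~Braverman, M.~Derakhshan, and A.~Molina Lovett. Max-weight online stochastic matching: Improved approximations against the online benchmark. \emph{EC}, 2022.

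\bibitem{BDPSW} M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi, and D.~Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. \emph{SODA}, 2025. arXiv:2407.15285.

\bibitem{CST} L.~Chen, N.~Sun, and Z.~G.~Tang. Setting targets is all you need: Improved order competitive ratio for online selection. \emph{EC}, 2024.

\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G.~Tang. ``Who is next in line?'' On the significance of knowing the arrival order in Bayesian online settings. \emph{SODA}, 2023. arXiv:2202.09215.

\bibitem{EG} T.~Ezra and T.~Garbuz. The importance of knowing the arrival order in combinatorial Bayesian settings. \emph{WINE}, 2023. arXiv:2307.02610.

\bibitem{FMV} U.~Feige, V.~S.~Mirrokni, and J.~Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM Journal on Computing}, 2011.

\bibitem{FGL} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. \emph{SODA}, 2015. arXiv:1411.4916.

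\bibitem{OSS} T.~Oliveira, M.~Singh, and S.~Singla. Philosopher and prophet inequalities for divisible items. arXiv:2607.11742, 2026.

\bibitem{PPSW} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. \emph{Mathematics of Operations Research}, 2024.

\bibitem{STW25} E.~Sun, Z.~G.~Tang, and Y.~Wang. Online stochastic matching with unknown arrival order: Beating $0.5$ against the online optimum. \emph{STOC}, 2025.

\bibitem{STW26} E.~Sun, Z.~G.~Tang, and Y.~Wang. Combinatorial philosopher inequalities. \emph{SODA}, 2026. arXiv:2510.10039.

\end{thebibliography}

\end{document}
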